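# Nonlinear stability of nondegenerate vector solitons and their collisions in the multicomponent long-wave short-wave resonance interaction system

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove that the bright multi-soliton solutions of the long-wave short-wave resonance interaction (LSRI) system are nonlinearly stable, for any number of short waves and any number of distinct wave numbers. The result covers the double-hump and flattop nondegenerate solitons, the degenerate solitons, and the collisions among them. A finite-energy perturbation of size $\delta$ keeps the solution within $C\delta$ of the soliton family for all times. Only one position and one phase per wave number have to be adjusted, and their rates of change differ from the unperturbed ones by at most $C\delta$. The constant $C$ is independent of the separations and polarizations of the solitons, and the velocities may coincide. The proof combines a dissipative Lax operator with exact trace formulas for the mass, momentum and energy. We also obtain the position shifts in an arbitrary collision of nondegenerate solitons, and show that two such solitons never collide with zero phase shift.

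## I. INTRODUCTION

A long wave couples strongly to a packet of short waves when its phase velocity is close to their group velocity. This resonance occurs in plasmas and in water waves [1–3]. For $M$ short waves it is described by the LSRI, or Yajima–Oikawa, system

$$iS_t+S_{xx}+LS=0,\qquad L_t=(|S|^2)_x. \tag{1}$$

Here the row vector $S=(S^{(1)},\dots,S^{(M)})$ collects the short waves, and the real field $L$ is the long wave.

The scalar system was solved by inverse scattering in Refs. [3,4], and its long-time asymptotics were studied recently in Ref. [5]. Kanna, Sakkaravarthi and Tamilselvan obtained the bright $N$-soliton solution of the multicomponent system and its energy-sharing collisions [6]. Stalin, Ramakrishnan and Lakshmanan [7] constructed, for $M=2$, nondegenerate one-, two- and three-soliton solutions, which carry different wave numbers in the two components. They found double-hump and flattop profiles, as well as shape-changing collisions. These results were later extended to $N$ solitons and general nonlinearity coefficients [8].

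Exact solutions do not show whether such structures survive a disturbance. For Eq. (1), orbital stability is known for the single-hump soliton, with $M=1$ [9] and $M=2$ [10]. To our knowledge, there is no stability theorem for a nondegenerate soliton or for a multi-soliton of Eq. (1), even for $M=1$. More is known for the two-component Manakov system. There, nondegenerate solitons and multi-solitons have been proved stable by means of higher conservation laws [11,12], and asymptotic stability has been obtained for weighted data and distinct velocities [13].

In this paper we prove the stability of all bright multi-solitons of Eq. (1) with distinct wave numbers, for every $M$, in the energy space and with a linear bound. We remove the solitons by a Darboux transformation, control the remainder, and then put the solitons back. This strategy is due to Mizumachi and Pelinovsky [14], and was developed for multi-solitons of the scalar nonlinear Schrödinger equation in Refs. [15,16]. Minimizing conserved quantities at prescribed eigenvalues follows the treatment of the Korteweg–de Vries equation by Killip and Visan [17]. The Lax operator is that of the constrained KP hierarchy [18], and the transformation is the classical binary Darboux, or double commutation, transformation [19]. What we add are the finite-energy trace formulas and the uniform estimates which make this strategy work for Eq. (1).

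The paper is arranged as follows. Section II presents the solutions and states the theorem. Section III treats their collisions. In Sec. IV we remove and add solitons, and in Sec. V we prove the theorem. Section VI concludes. The longer calculations are given in two appendices.

## II. NONDEGENERATE SOLITON SOLUTIONS

### A. Multi-soliton solution

Fix distinct wave numbers $k_j=k_{jR}+ik_{jI}$, $j=1,\dots,N$, with $k_{jR}>0$ and $k_{jI}<0$. Fix also unit column vectors $A_j\in\mathbb C^M$, and put $A=(A_1,\dots,A_N)$. For real positions $x_j$ and phases $\theta_j$, define a row vector $\psi^0$ and a matrix $\Gamma^0$ by

$$\psi^0_j=e^{k_j(x-x_j)+i\theta_j},\qquad \Gamma^0_{nj}=\frac{\psi_n^{0*}\psi^0_j}{k_n^*+k_j}+\frac{A_n^\dagger A_j}{2i(k_j^2-k_n^{*2})}. \tag{2}$$

We denote by $U(\mathbf x,\boldsymbol\theta)$ the pair

$$S=-\psi^0(\Gamma^0)^{-1}A^\dagger,\qquad L=2\partial_x^2\ln\det\Gamma^0. \tag{3}$$

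It solves Eq. (1) when $\dot x_j=2k_{jI}$ and $\dot\theta_j=|k_j|^2$ [6]. Indeed, if $\Gamma_1$ and $\Gamma_2$ denote the two terms of $\Gamma^0$, then Eq. (3) is the Hirota solution with tau function $\det(I+\Gamma_2^{-1}\Gamma_1)$.

The solution is *nondegenerate* when each $A_j$ is a coordinate vector, so that $k_j$ belongs to a single component $l(j)$. The nondegenerate one-, two- and three-solitons of Ref. [7] have $M=2$ and $N=2,4,6$, respectively. The partially nondegenerate solution of that paper has three distinct wave numbers.

### B. Stability of the solution

From now on, primes denote $x$-derivatives. The energy space $X=H^1\times L^2$ consists of the pairs $u=(S,L)$ with

$$\|u\|^2=\int(|S'|^2+|S|^2+L^2)\,dx<\infty .$$

Every initial state in $X$ gives rise to a solution in $C(\mathbb R;X)$. Every such solution conserves

$$Q=\int|S|^2dx,\quad P=\int\big[L^2+2\,\mathrm{Im}(S'S^\dagger)\big]dx,\quad H=\int\big(|S'|^2-L|S|^2\big)dx. \tag{4}$$

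Both facts are proved in Appendix B. Uniqueness will not be needed.

**Theorem.** *There are constants $\delta_0,C>0$, depending only on $M$ and $k_1,\dots,k_N$, with the following property. Let $u\in C(\mathbb R;X)$ solve Eq. (1), and suppose that $\|u(0)-U(\mathbf x^0,\boldsymbol\theta^0)\|\le\delta\le\delta_0$ for some $\mathbf x^0,\boldsymbol\theta^0\in\mathbb R^N$. Then there are $C^1$ functions $x_j(t)$ and $\theta_j(t)$ such that, for all real $t$,*

$$\|u(t)-U(\mathbf x(t),\boldsymbol\theta(t))\|\le C\delta,\qquad |\dot x_j-2k_{jI}|+\big|\dot\theta_j-|k_j|^2\big|\le C\delta. \tag{5}$$

The wave numbers and the vectors $A_j$ in Eq. (5) are the unperturbed ones. Thus a perturbed nondegenerate soliton stays near the same nondegenerate family. Below, the constants $C,c>0$ and those in $O(\cdot)$ depend only on $M$ and $k$, except in the qualitative arguments of Sec. IV B and Appendix B.

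### C. Darboux transformation

Let $\Lambda$ be a diagonal $N\times N$ matrix whose entries all lie in the open upper half-plane, or all in the open lower half-plane. For $u\in X$, consider the linear system

$$\psi''+L\psi-\tfrac i2Sw=\psi\Lambda,\qquad w'=S^\dagger\psi, \tag{6}$$

where $\psi$ is $1\times N$ and $w$ is $M\times N$. Put $\chi=\psi'$. The equation

$$\Gamma\Lambda-\Lambda^\dagger\Gamma=\psi^\dagger\chi-\chi^\dagger\psi-\tfrac i2w^\dagger w \tag{7}$$

determines a unique Hermitian matrix $\Gamma$. Differentiating it and using Eq. (6) gives $\Gamma'=\psi^\dagger\psi$. If $\Gamma$ is invertible for all $x$, we call $(\psi,w,\Gamma)$ a $\Lambda$-triple for $u$. With $R=\Gamma^{-1}$, set

$$a=\psi R\psi^\dagger,\quad b=\chi R\psi^\dagger,\quad f=\psi Rw^\dagger,\quad g=\chi Rw^\dagger,$$

and define the transform $\tilde u$ by

$$\tilde S=S-f,\qquad \tilde L=L+2a'. \tag{8}$$

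Since $R'=-R\psi^\dagger\psi R$, we have $a'=2\,\mathrm{Re}\,b-a^2$ and $f'=g+a\tilde S$. Hence

$$(\tilde S,\tilde S',\tilde L)=(S-F_1,\;S'-aS-F_2,\;L+2F_3),\qquad F=(f,\;g-af,\;2\,\mathrm{Re}\,b-a^2). \tag{9}$$

The solution (3) is the transform of $u=0$ by the triple $(\psi^0,A,\Gamma^0)$.

**Lemma 1.** *$(\psi R,wR,-R)$ is a $\Lambda^\dagger$-triple for $\tilde u$, and it transforms $\tilde u$ back into $u$.*

*Proof.* Multiplying Eq. (7) by $R$ on both sides gives

$$\Lambda R-R\Lambda^\dagger=R\big(\psi^\dagger\chi-\chi^\dagger\psi-\tfrac i2w^\dagger w\big)R. \tag{10}$$

Differentiation yields $(wR)'=\tilde S^\dagger\psi R$, $(\psi R)'=\chi R-a\psi R$, and

$$(\psi R)''=\psi\Lambda R-(L+b+a'-a^2)\psi R-a\chi R+\tfrac i2SwR .$$

By Eq. (10), $\psi\Lambda R=\psi R\Lambda^\dagger+a\chi R-b^*\psi R-\frac i2fwR$. Substituting this gives Eq. (6) for $\tilde u$ and $\Lambda^\dagger$. Equation (10) is Eq. (7) for the new triple. Finally, the new values of $a$ and $f$ are $-a$ and $-f$. ∎

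### D. Uniform estimates

Let $K=\mathrm{diag}(\kappa_j)$ and $\Lambda=K^2$, with $\kappa$ in a small closed ball about $k$. Through Eq. (7), $F$ and $a$ are rational functions of $\kappa$, of the columns $y_j=(\psi_j,\chi_j,w_j)$, and of their conjugates. They are unchanged when a column is multiplied by a nonzero number. We call $y$ *free* if $\chi=\psi K$, and we call a column *pure* if $\psi_j=0$ or $w_j=0$.

For free $y$, the matrix $\Gamma$ has the form (2). The matrices $1/(\kappa_n^*+\kappa_j)$ and $1/[i(\kappa_j^2-\kappa_n^{*2})]$ are the Gram matrices in $L^2(0,\infty)$ of the linearly independent functions $e^{-\kappa_js}$ and $e^{-i\kappa_j^2s}$, respectively. They are therefore positive definite, and

$$\Gamma\ge c\,\mathrm{diag}(|y_1|^2,\dots,|y_N|^2). \tag{11}$$

Normalize the columns to unit length and use compactness. It follows that if $\hat y$ is free and $|y_j-\hat y_j|\le\eta|\hat y_j|$ for all $j$, with $\eta$ small, then

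$$|F(y)-F(\hat y)|\le C\eta,\qquad |a(y)|\le C. \tag{12}$$

Next, *$F=0$ if $y$ is free and all its columns are pure.* In this case $\Gamma$ is block diagonal, with $\psi$ supported on one block and $w$ on the other, so $f=g=0$. On the first block $K^\dagger\Gamma+\Gamma K=\psi^\dagger\psi$, which gives $2\,\mathrm{Re}\,b=a^2$.

Write each free column either as $(q_j,\kappa_jq_j,w_j)$ with $q_j=\psi_j$, or, after rescaling, as $(1,\kappa_j,q_jw_j)$ with $q_j=1/\psi_j$. In each of these $2^N$ charts, $F$ is a smooth function of $(\kappa,w,q)$ for $|w_j-A_j|\le\frac12$ and $|q_j|\le2$, and it vanishes at $q=0$. Its derivatives in $\kappa$ and $w$ then also vanish at $q=0$. Consequently

$$|F(k,A,q^0)|\le C|q^0|,\qquad |F(\kappa,w,q)-F(k,A,q^0)|\le C|q-q^0|+C\big(|\kappa-k|+|w-A|\big)|q^0|. \tag{13}$$

For the soliton (3) we take the first chart for $x\le x_j$ and the second for $x>x_j$, so that $|q_j^0|=e^{-k_{jR}|x-x_j|}$. Thus $U$ is bounded in $X$ and in $L^\infty$, uniformly in $\mathbf x$, $\boldsymbol\theta$ and $A$.

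## III. COLLISION DYNAMICS OF NONDEGENERATE SOLITONS

### A. Asymptotic analysis

Consider a nondegenerate solution, and let $J$ be the set of all indices with one given velocity. In the frame moving with this velocity, a function $\psi_n^0$ with $n\notin J$ tends to infinity as $t\to\pm\infty$ if $\pm(k_{jI}-k_{nI})>0$ for $j\in J$. Otherwise it tends to zero. Its column becomes pure in either case, and by Eq. (12) we may pass to the limit.

A pure column $n$ is eliminated by the Schur complement

$$y_j\to y_j-y_n\frac{\Gamma_{nj}}{\Gamma_{nn}},\qquad \Gamma_{mj}\to\Gamma_{mj}-\frac{\Gamma_{mn}\Gamma_{nj}}{\Gamma_{nn}} .$$

This leaves $S$ unchanged. It also leaves $L$ unchanged, because $\ln\Gamma_{nn}$ is linear in $x$. If $w_n=0$, the effect is $\psi_j\to\rho_{jn}\psi_j$. If $\psi_n=0$, it is $w_j\to\tau_{jn}w_j$. Here

$$\rho_{jn}=\frac{k_j-k_n}{k_j+k_n^*},\qquad \tau_{jn}=\begin{cases}\dfrac{k_j^2-k_n^2}{k_j^2-k_n^{*2}},&l(j)=l(n),\\[2mm]1,&l(j)\ne l(n).\end{cases}$$

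In both limits we therefore obtain the solution (3) formed from the indices in $J$ alone. Comparing the ratios $|\psi_j|/|w_j|$ in the two limits gives the position shifts

$$\Delta x_j=\frac1{k_{jR}}\sum_{n\notin J}\mathrm{sgn}(k_{jI}-k_{nI})\,\ln\frac1{|\rho_{jn}\tau_{jn}|}. \tag{14}$$

For two double-hump solitons, this reproduces the phase constants of Ref. [7].

### B. Shape-preserving and shape-changing collisions

All the $k_j$ lie in the right half-plane, and all the $k_j^2$ lie in the lower half-plane. Hence $|\rho_{jn}|<1$ and $|\tau_{jn}|\le1$. When two nondegenerate solitons collide, all the terms in Eq. (14) have the same sign, so **no shift can vanish**.

Reference [7] proposes $|k_2+l_1^*|/|k_2-l_1|=|k_1+l_2^*|/|k_1-l_2|$, in its own notation, as a criterion for zero phase shift. This relation only makes the phase constants of the two solitons equal in pairs. It cannot make them zero.

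The exact criterion for shape preservation is different. Suppose that $J$ contains at most one index from each component. Then $\Gamma_2$ is diagonal, and the intensities do not depend on the $\theta_j$. As $x\to-\infty$, we have $|S^{(l(j))}|\sim C_je^{k_{jR}(x-x_j)}$ with $C_j>0$ independent of the positions, so the intensities determine the $x_j$. The outgoing intensity profile is thus a translate of the incoming one *if and only if $\Delta x_j$ has the same value for all $j\in J$*.

## IV. REMOVAL AND ADDITION OF SOLITONS

### A. The linear problem for a small field

Consider one column of Eq. (6), with eigenvalue $\kappa^2$ and $\mathrm{Re}\,\kappa>0$. Put $\psi=p+m$, $\chi=\kappa(p-m)$ and $z=(p,m,w)$. Then

$$z'=(D+V)z,\qquad D=\mathrm{diag}(\kappa,-\kappa,0),$$

where $|V|\le C(|S|+|L|)$ and the $ww$ block of $V$ is zero. We decouple the three blocks by the method of Harris and Lutz [20].

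**Lemma 2.** *If $\varepsilon=\|S\|_2+\|L\|_2$ is small, there is a matrix $Z$ with $\|Z\|_{H^1}\le C\varepsilon$ such that the substitution $z=(I+Z)\hat z$ gives $\hat z'=(D+B)\hat z$. The matrix $B$ is block diagonal, with $\|B\|_2\le C\varepsilon$ and $\|B_{ww}\|_1\le C\varepsilon^2$.*

*Proof.* Let the subscripts d and o denote the block diagonal and off-diagonal parts. We seek an off-diagonal $Z$ such that

$$B=[V(I+Z)]_{\rm d},\qquad Z'-[D,Z]=[V(I+Z)]_{\rm o}-ZB .$$

On each block, the left side of the second equation acts as $\partial_x-\sigma$, where $\sigma\in\{\pm\kappa,\pm2\kappa\}$. This operator has a bounded inverse from $L^2$ to $H^1$. Since $H^1\subset L^\infty$, the contraction principle gives a solution in a ball of radius $C\varepsilon$ in $H^1$. Finally, $B_{ww}=[VZ]_{ww}$ is a product of two $L^2$ functions of norm $O(\varepsilon)$. ∎

Consequently $\hat p$ and $\hat m$ are constant multiples of $\exp[\pm\kappa x+O(\varepsilon|x|^{1/2})]$. The vector $\hat w$ has limits at $\pm\infty$, and $|\hat w(x)-\hat w(\pm\infty)|\le C\varepsilon^2|\hat w(\pm\infty)|$ for all $x$.

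### B. Removal of solitons and trace formulas

For $u\in X$, define on $H^2\subset L^2$ the Lax operator

$$\mathcal L\varphi=\varphi''+L\varphi+\frac i2S(x)\int_x^\infty S^\dagger\varphi\,dy. \tag{15}$$

It is dissipative in the sense that

$$\mathcal L-\mathcal L^\dagger=\frac i2\sum_lS^{(l)}\langle S^{(l)},\cdot\rangle \tag{16}$$

is $i$ times a nonnegative operator of rank at most $M$.

Suppose that $\mathcal L$ has eigenfunctions $\varphi=(\varphi_1,\dots,\varphi_N)$ with eigenvalues $\kappa_j^{*2}$, where the $\kappa_j$ are distinct and $\kappa_{jR}>0>\kappa_{jI}$. Put $\Lambda=\mathrm{diag}(\kappa_j^2)$ and

$$v=-\int_x^\infty S^\dagger\varphi\,dy,\qquad G=-\int_x^\infty\varphi^\dagger\varphi\,dy .$$

The matrix $G(x)$ is negative definite. Indeed, if $\sum c_j\varphi_j$ vanishes on $[x,\infty)$, so do its images under the powers of $\mathcal L$. Since the eigenvalues are distinct, each $c_j\varphi_j$ vanishes there, and so does $c_jv_j$. Uniqueness for Eq. (6) then gives $c_j=0$.

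Equation (7) holds for $(\varphi,v,G)$ with $\Lambda^\dagger$ in place of $\Lambda$, because its two sides have the same derivative and vanish at $+\infty$. So $(\varphi,v,G)$ is a $\Lambda^\dagger$-triple for $u$. We denote the transform by $u^\flat$. By Lemma 1, $u$ is recovered from $u^\flat$ by the $\Lambda$-triple

$$\psi=\varphi\Gamma,\qquad w=v\Gamma,\qquad \Gamma=-G^{-1}. \tag{17}$$

At $-\infty$ we have $\psi,\chi\to0$, and $w$ tends to

$$\alpha=-\Big(\int S^\dagger\varphi\,dx\Big)\Big(\int\varphi^\dagger\varphi\,dx\Big)^{-1}. \tag{18}$$

At $+\infty$ we have $\Gamma_{jj}\to\infty$, so by Eq. (7) every column of the triple (17) is unbounded there.

**Lemma 3.** *The field $u^\flat$ belongs to $X$, and*

$$Q(u^\flat)=Q(u)+4\sum_j\mathrm{Im}\,\kappa_j^2,\quad P(u^\flat)=P(u)-\frac{16}3\sum_j\mathrm{Re}\,\kappa_j^3,\quad H(u^\flat)=H(u)-2\sum_j\mathrm{Im}\,\kappa_j^4. \tag{19}$$

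*Proof.* By Eq. (9), the first claim follows if $F\in L^2$ and $a\in L^\infty$ for the triple $(\varphi,v,G)$. On any left half-line this is clear, since $G^{-1}$ and $v$ are bounded there and $\varphi\in H^2$.

On a half-line far to the right, $u$ is small, and Lemma 2 applies with $\kappa=\kappa_j^*$. The column $(\varphi_j,\varphi_j',v_j)$ tends to zero, which forces $\hat p=\hat w=0$. It is therefore a multiple of $(1,-\kappa_j^*,0)+O(|Z_j|)$. The limiting configuration is free and pure, with $K$ replaced by $-K^\dagger$, and its matrix $\Gamma$ is negative definite. As in Sec. II D, $F$ is smooth near this configuration and vanishes at it. Hence $F=O(\sum|Z_j|)\in L^2$, and $a$ is bounded.

Appendix A shows that the transformation changes each density in Eq. (4) by a total derivative, and evaluates the boundary terms. The result is Eq. (19). ∎

Now let $E=H+P+3Q+Q^3$. Using $\|S\|_\infty^2\le\|S\|_2\|S'\|_2$, we obtain

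$$\Big|\int L|S|^2\Big|\le\tfrac12\|L\|_2^2+\tfrac14\|S'\|_2^2+\tfrac14Q^3,\qquad 2\Big|\int S'S^\dagger\Big|\le\tfrac12\|S'\|_2^2+2Q .$$

Thus $E(u)\ge\frac14\|u\|^2$ on all of $X$. In particular,

$$\mathcal F(u):=E(u^\flat)\ge\tfrac14\|u^\flat\|^2. \tag{20}$$

By Eq. (19), $\mathcal F(u)$ is a polynomial in $Q(u)$, $P(u)$, $H(u)$, and the real and imaginary parts of the $\kappa_j$. It will serve as our Lyapunov functional.

### C. Addition of solitons to a small field

**Lemma 4.** *Let $(\psi,w,\Gamma)$ be a triple for $u^\flat\in X$, with $\Lambda=\mathrm{diag}(\kappa_j^2)$ and transform $u$. Suppose that each column is bounded at $-\infty$ and unbounded at $+\infty$, and that $w(-\infty)=\alpha$. Suppose also that*

$$\|u^\flat\|+|\kappa-k|+|\alpha-A|\le\eta,$$

*with $\eta$ sufficiently small. Then $|\psi_j|=1$ at exactly one point $x_j$. At this point $\psi_j'/\psi_j=k_j+O(\eta)$ and $|w_j|\le2$. With $\theta_j=\arg\psi_j(x_j)$, we have $\|u-U(\mathbf x,\boldsymbol\theta)\|\le C\eta$.*

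*Proof.* Apply Lemma 2 to each column on the whole line. The behaviour at the two ends gives $\hat m_j=0$ and $\hat p_j\neq0$. It also gives $\hat w_j(-\infty)=\alpha_j$, so that $\hat w_j=A_j+O(\eta)$ everywhere. The configuration $\hat y_j=(\hat p_j,\kappa_j\hat p_j,\hat w_j)$ is free, and

$$|y_j-\hat y_j|\le C|Z_j|\,|\hat y_j|. \tag{21}$$

It follows that $\psi_j'=k_j\psi_j+O(\eta)(1+|\psi_j|)$, and that $|\psi_j|$ goes from $0$ to $\infty$. Its derivative is positive wherever $|\psi_j|=1$, so there is exactly one such point. The bounds at $x_j$ follow from Eq. (21).

Let $\psi_j^0$ be given by Eq. (2) with these $x_j$ and $\theta_j$. Integrating the equation for $\hat p_j$ from $x_j$ gives

$$\hat p_j=\psi_j^0e^{\gamma_j},\qquad |\gamma_j|\le C\eta\,(1+|x-x_j|).$$

In the charts of Sec. II D, this implies $|q_j-q_j^0|\le C\eta\,e^{-k_{jR}|x-x_j|/2}$. Let $F^0$ be the value of $F$ for the soliton $U(\mathbf x,\boldsymbol\theta)$. Equations (12), (13) and (21) give

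$$|F(y)-F^0|\le C\sum_j\Big(|Z_j|+\eta\,e^{-k_{jR}|x-x_j|/2}\Big).$$

The right side has $L^2$ norm $O(\eta)$, whatever the positions may be. Since $a$ is bounded, Eq. (9) completes the proof. ∎

## V. STABILITY ANALYSIS

### A. The perturbed initial state

Let $u_*=U(\mathbf x^0,\boldsymbol\theta^0)$, and let $\mathcal L_*$ be its Lax operator. Put $R=(\Gamma^0)^{-1}$ and $\varphi^0=\psi^0R$. By Eq. (11), $R\to0$ at $+\infty$. Hence

$$\int_x^\infty\varphi^{0\dagger}\varphi^0\,dy=R(x),\qquad \int\varphi^{0\dagger}\varphi^0\,dx=\Gamma_2^{-1},\qquad c\le\Gamma_2\le C. \tag{22}$$

Lemma 1 now shows that $\varphi_j^0$ is an eigenfunction of $\mathcal L_*$ with eigenvalue $k_j^{*2}$. It also shows that $u_*^\flat=0$, so $\mathcal F(u_*)=0$, and that Eq. (18) gives $\alpha=A$.

Let $\mathcal V$ be the span of the $\varphi_j^0$. The short waves $S=-\varphi^0A^\dagger$ lie in $\mathcal V$. By Eq. (16), $\mathcal V$ is therefore invariant under both $\mathcal L_*$ and $\mathcal L_*^\dagger$, and $\mathcal L_*$ is self-adjoint on $\mathcal V^\perp$. On $\mathcal V$ it is diagonal in a basis which is uniformly well conditioned, by Eq. (22).

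Choose small disjoint circles in the upper half-plane around the points $k_j^{*2}$. Each encloses one simple eigenvalue, and the resolvent of $\mathcal L_*$ is bounded on them by a constant $C$. The uniform bounds on $u_*$ and Eq. (15) show that it is also uniformly bounded from $L^2$ to $H^2$.

For $\delta>0$, consider $u_s=u_*+s\,[u(0)-u_*]/\delta$. Its Lax operator differs from $\mathcal L_*$ by a quadratic polynomial in $s$, whose coefficients are uniformly bounded from $H^2$ to $L^2$. We extend this polynomial to complex $s$. By the Neumann series, the resolvent on the circles is analytic and bounded for $|s|\le s_0$, where $s_0$ depends only on $M$ and $k$. The spectral projections $\Pi_j(s)$ have rank one. They and the corresponding eigenvalues are analytic, and Cauchy's estimates bound their derivatives for $|s|\le s_0/2$.

For real $s$ in this range, $\mathcal F(u_s)$ thus has a uniformly bounded second derivative. It is nonnegative by Eq. (20), and it vanishes at $s=0$. Its first derivative at $s=0$ must then vanish too, so $\mathcal F(u_s)\le Cs^2$. Taking $s=\delta$ and $\varphi_j=\Pi_j(\delta)\varphi^0_j=\varphi^0_j+O(\delta)$, and using Eqs. (18) and (22), we obtain

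$$\mathcal F(u(0))\le C\delta^2,\qquad |\kappa-k|+|\alpha-A|\le C\delta. \tag{23}$$

These bounds hold trivially when $\delta=0$.

### B. Evolution for all times

Let $\mathcal U(t)$ be the unitary propagator of $i\varphi_t+\varphi''+L\varphi=0$. Appendix B shows that

$$S(t)=\mathcal U(t)S(0),\qquad \mathcal L(t)\,\mathcal U(t)=\mathcal U(t)\,\mathcal L(0). \tag{24}$$

The functions $\varphi_j(t)=\mathcal U(t)\varphi_j(0)$ therefore remain eigenfunctions, with the same $\kappa_j$. By unitarity, the matrix $\alpha$ in Eq. (18) is constant. Since $Q$, $P$ and $H$ are conserved, so is $\mathcal F$. Equations (20) and (23) give

$$\|u^\flat(t)\|\le C\delta\quad\text{for all }t .$$

Lemma 4 applies to the triple (17) at every time, with $\eta=C\delta$. This proves the first inequality in Eq. (5).

### C. Motion of the positions and phases

The evolution equation, the eigenvalue equation and Eq. (7) give

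$$\varphi_t=i\varphi\Lambda^\dagger-\tfrac12Sv,\qquad G_t=i(\varphi^\dagger\varphi'-\varphi'^\dagger\varphi)=i(G\Lambda^\dagger-\Lambda G)-\tfrac12v^\dagger v .$$

Using $\Gamma_t=\Gamma G_t\Gamma$ and $S^\flat=S+\varphi w^\dagger$, we find

$$\psi_t=i\psi\Lambda-\tfrac12S^\flat w. \tag{25}$$

In particular, $\psi$ is $C^1$ in $(x,t)$. By Lemma 4 and the implicit function theorem, $x_j(t)$ is $C^1$. So is a continuous branch of $\theta_j(t)$.

At $x=x_j(t)$ we have $\psi_j'/\psi_j=k_j+O(\delta)$, and Eq. (25) gives $\partial_t\psi_j/\psi_j=ik_j^2+O(\delta)$. Differentiating $\psi_j(x_j(t),t)=e^{i\theta_j(t)}$ yields

$$i\dot\theta_j=[k_j+O(\delta)]\,\dot x_j+ik_j^2+O(\delta).$$

The real part gives $\dot x_j=2k_{jI}+O(\delta)$, and the imaginary part then gives $\dot\theta_j=|k_j|^2+O(\delta)$. This completes the proof of the theorem. ∎

### D. Splitting of a double-hump soliton

The separate positions in Eq. (5) cannot be replaced by one common translation. Take a nondegenerate soliton with $N=2$ and $k_{1I}=k_{2I}$, and replace $k_1$ by $k_1-i\epsilon$. By Lemma 4 with $u^\flat=0$, the initial state changes by $O(\epsilon)$.

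By Sec. III A, the new long wave develops two humps of the form $2k_{jR}^2\,\mathrm{sech}^2(k_{jR}x)$, which separate with speed $2\epsilon$. A translate of the original long wave can eventually overlap at most one of them. The limit inferior, as $t\to\infty$, of the distance to all such translates is therefore at least the smaller of the $L^2$ norms of the two humps, however small $\epsilon$ is.

Thus an arbitrarily weak perturbation can split a double-hump soliton. The theorem shows that the splitting takes place within $O(\delta)$ of the nondegenerate family, and that a change of order one in $x_1-x_2$ needs a time at least of order $1/\delta$.

## VI. CONCLUSION

We have proved that the bright multi-solitons of the LSRI system with distinct wave numbers are stable against all small finite-energy perturbations, for any number of components. The deviation is linear in the size of the perturbation, and the bound is uniform in time, including during collisions. The energy-sharing and shape-changing solutions of Refs. [6,7] are all covered. We have also given the position shifts for any number of nondegenerate solitons, and corrected the criterion for shape preservation.

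By rescaling the components and, if necessary, reflecting $x$, the theorem extends to $L_t=\sum_l\sigma_l(|S^{(l)}|^2)_x$ when all the $\sigma_l$ have the same sign. It does not cover mixed signs or multiple-pole solutions, and it does not assert asymptotic stability.

## APPENDIX A: DERIVATION OF THE TRACE FORMULAS

For any $\Lambda$-triple, put $\beta=\mathrm{Re}\,b$ and

$$W=wRw^\dagger,\quad d=\chi R\chi^\dagger,\quad \mu=\psi\Lambda R\psi^\dagger,\quad \nu=\psi\Lambda R\chi^\dagger,$$

$$r=\psi\Lambda Rw^\dagger,\quad \hat r=\psi R\Lambda^\dagger w^\dagger,\quad \Phi=\mathrm{Tr}(wR\Lambda^\dagger w^\dagger).$$

Equations (6) and (10) give, almost everywhere,

$$\begin{aligned}
W'&=S^\dagger S-\tilde S^\dagger\tilde S,\\
g'&=r-Lf+\tfrac i2SW+b\tilde S,\\
\Phi'&=\hat r\tilde S^\dagger+Sr^\dagger,\\
r-\hat r&=ag-b^*f-\tfrac i2fW,\\
\beta'&=\mathrm{Re}\,\mu+d-La-a\beta-\tfrac12\mathrm{Im}(Sf^\dagger),\\
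d'&=2\,\mathrm{Re}\,\nu-2L\beta-\mathrm{Im}(Sg^\dagger)-|b|^2,\\
\mathrm{Re}\,\mu'&=2\,\mathrm{Re}\,\nu+\mathrm{Re}(b^2)-a(d+\mathrm{Re}\,\mu)+\tfrac12\mathrm{Im}(gf^\dagger).
\end{aligned}$$

*Mass.* The density changes by $\Omega_Q'$, where $\Omega_Q=-\mathrm{Tr}\,W$.

*Energy.* Let $\Omega_H=\mathrm{Re}[\Phi-g(S+\tilde S)^\dagger]-a|\tilde S|^2$. Then

$$\Omega_H'=\mathrm{Re}\Big[\big(-ag+b^*f+\tfrac i2fW\big)\tilde S^\dagger+\big(Lf-\tfrac i2SW-b\tilde S\big)(S+\tilde S)^\dagger-g(S'+\tilde S')^\dagger\Big]-(a|\tilde S|^2)' .$$

The terms containing $W$ add up to an imaginary quantity. Those containing $L$ give $L|S|^2-L|\tilde S|^2$, and those containing $b$ give $-(a'+a^2)|\tilde S|^2$. Since $g=S'-\tilde S'-a\tilde S$, the remaining terms give $|\tilde S'|^2-|S'|^2+(a^2-a')|\tilde S|^2$. The sum is the change in the energy density.

*Momentum.* Put

$$T=\mathrm{Im}(Sg^\dagger)+\tfrac12\mathrm{Im}(gf^\dagger)-\tfrac a2\mathrm{Im}(Sf^\dagger).$$

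Subtract the equation for $d'$ from that for $\mathrm{Re}\,\mu'$, and eliminate $d+\mathrm{Re}\,\mu$ with the equation for $\beta'$. Using $2\beta=a'+a^2$, we find

$$\big(\mathrm{Re}\,\mu-d+a\beta-\tfrac13a^3\big)'=La'+a'^2+T .$$

On the other hand, $\tilde L^2-L^2=4(La'+a'^2)$, and $f'=g+a\tilde S$ gives

$$2\,\mathrm{Im}(\tilde S'\tilde S^\dagger-S'S^\dagger)=4T-2\,[\mathrm{Im}(Sf^\dagger)]'.$$

Hence the momentum density changes by $\Omega_P'$, where

$$\Omega_P=4\big(\mathrm{Re}\,\mu-d+a\beta-\tfrac13a^3\big)-2\,\mathrm{Im}(Sf^\dagger).$$

*Boundary values.* All these quantities are unchanged by rescaling the columns, and $S,\tilde S\to0$ at both ends. Two limiting configurations occur.

(i) Suppose $\psi=\chi=0$. Then $w^\dagger w=2i(\Gamma\Lambda-\Lambda^\dagger\Gamma)$, and $\mathrm{Tr}(R\Lambda^\dagger\Gamma\Lambda)$ is real. Therefore

$$\Omega_Q=4\,\mathrm{Im\,Tr}\,\Lambda,\qquad \Omega_H=-2\,\mathrm{Im\,Tr}\,\Lambda^2,\qquad \Omega_P=0 .$$

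(ii) Suppose $w=0$ and $\chi=\psi K$, with $K^2=\Lambda$. Then $\Omega_Q=\Omega_H=0$ and $\beta=a^2/2$. Let $K^\sharp=RK^\dagger\Gamma$ and $Y_\pm=K\pm K^\sharp$. The matrix $Y_+=R\psi^\dagger\psi$ has rank one and trace $a$. Moreover,

$$\mu=\mathrm{Tr}(K^2Y_+),\quad \mu^*=\mathrm{Tr}(K^{\sharp2}Y_+),\quad d=\mathrm{Tr}(KK^\sharp Y_+)=\mathrm{Tr}(K^\sharp KY_+).$$

Thus $2(\mathrm{Re}\,\mu-d)=\mathrm{Tr}(Y_-^2Y_+)$, while $8\,\mathrm{Re\,Tr}\,K^3=a^3+3\,\mathrm{Tr}(Y_-^2Y_+)$. This gives $\Omega_P=\frac{16}3\mathrm{Re\,Tr}\,K^3$.

For the triple $(\varphi,v,G)$, case (i) occurs at $-\infty$ with $\Lambda$ replaced by $\Lambda^\dagger$. Case (ii) occurs at $+\infty$ with $K$ replaced by $-K^\dagger$. Subtracting the boundary values gives Eq. (19).

## APPENDIX B: FINITE-ENERGY SOLUTIONS

We use the following theorem of Kato [21]. Let $T(t)$ be self-adjoint operators with a common domain, such that $T(t)\varphi$ is $C^1$ in $t$ for each $\varphi$ in that domain. Then $\varphi_t=iT(t)\varphi$ has a unitary propagator which preserves the domain. Solutions starting in the domain are $C^1$ in $t$ and continuous in the graph norm.

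For a solution $u\in C(\mathbb R;X)$, Eq. (1) gives $L\in C^1(\mathbb R;L^2)$. The theorem therefore applies to $\partial_x^2+L$ on $H^2$. Let $\zeta$, $\varphi$ and the row vector $\sigma$ be $H^2$ solutions of the linear equation, and put $v=-\int_x^\infty\sigma^\dagger\varphi\,dy$. Then

$$v_t=i(\sigma^\dagger\varphi'-\sigma'^\dagger\varphi),\qquad (\zeta^*\sigma)_t=i(\zeta^*\sigma'-\zeta^{*\prime}\sigma)'.$$

Integration by parts gives

$$\frac d{dt}\langle\zeta,\varphi''+L\varphi\rangle=\int L_t\,\zeta^*\varphi\,dx, \tag{B1}$$

$$\frac d{dt}\,\mathrm{Im}\!\int\sigma'\sigma^\dagger dx=-\int L\,(|\sigma|^2)'dx, \tag{B2}$$

$$\frac d{dt}\int\zeta^*\sigma v\,dx=-2i\int(|\sigma|^2)'\,\zeta^*\varphi\,dx. \tag{B3}$$

Equation (B1) with $\zeta=\varphi$, together with Gronwall's inequality, shows that $\mathcal U(t)$ is bounded on $H^1$, locally uniformly in $t$. Conservation of the $L^2$ norm gives uniqueness of $H^1$ solutions of the linear equation, so $S(t)=\mathcal U(t)S(0)$.

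We may therefore let $\sigma\to S$ in $H^1$ in the time-integrated identities. Since $L_t=(|S|^2)'$, Eqs. (B1) and (B2) give the conservation of $H$ and $P$. Equations (B1) and (B3) show that $\langle\zeta,\mathcal L\varphi\rangle$ is constant in time, which is the second relation in Eq. (24).

It remains to prove existence. Let $J_n$ be the Fourier cutoff to frequencies in $[-n,n]$. The system

$$iS_t+S''+(J_nL)S=0,\qquad L_t=(J_n|S|^2)'$$

has a locally Lipschitz nonlinearity on $X$. By Eqs. (B1) and (B2), it conserves $Q$, $P$ and $\int[|S'|^2-(J_nL)|S|^2]dx$. The estimates preceding Eq. (20) show that its solutions are global and bounded in $X$, uniformly in $n$. Their time derivatives are bounded in $H^{-1}\times L^2$. A subsequence converges weakly in $X$ at each time, with $S$ converging locally uniformly. The limit is a bounded, weakly continuous solution of Eq. (1), and $L$ is Lipschitz in time with values in $L^2$.

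To obtain strong continuity, mollify $L$ in time and solve the linear equation starting from $S(s)$ at a time $s$. On bounded time intervals these solutions are bounded in $H^1$ and converge to $S$ in $L^2$, hence also in $L^4$. Equation (B1) and weak lower semicontinuity give $H(u(t))\le H(u(s))$. Exchanging $s$ and $t$ gives equality. Therefore $\|S'(t)\|_2$ is continuous, and $u\in C(\mathbb R;X)$.
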